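# A short proof of the Fröhlich–Gang theorem on return to equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich and Gang proved that a dilute hard-sphere gas on the torus, coupled to a thermal medium, converges exponentially fast to a Maxwellian. We give a short, self-contained proof. Comparison with a spatially homogeneous solution makes Doeblin's argument work directly in the norm $\int\max_x|f|\,dv$, in which the collision term is easy to estimate. One fixed-point argument then gives existence, positivity and decay. The constants are explicit, and the initial datum needs no derivatives and no velocity moments.

## 1. Introduction

### 1.1 The theorem of Fröhlich and Gang

Let $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$, $M(v)=e^{-|v|^2}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. We study
$$
\partial_tg+v\cdot\nabla_xg=Kg-\nu g+\kappa Q(g,g),\qquad g(0)=g_0\ge0, \tag{1}
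$$
for $(v,x)\in\mathbb R^3\times\mathbb T^3$ and $\kappa\ge0$. The medium is described by a measurable kernel $r\ge0$:
$$
Kg(v)=\int r(v,u)g(u)\,du,\qquad \nu(u)=\int r(v,u)\,dv .
$$
The hard-sphere operator acts at each fixed $x$ by
$$
Q(f,g)(v)=\int_{\mathbb R^3}\int_{\mathbb S^2}|(u-v)\cdot\omega|\,\big[f(u')g(v')-f(u)g(v)\big]\,d\omega\,du,
$$
where $u'=u-[(u-v)\cdot\omega]\omega$ and $v'=v+[(u-v)\cdot\omega]\omega$. Let $\mu=C_\infty M$ be the multiple of $M$ with the same integral over $\mathbb R^3\times\mathbb T^3$ as $g_0$.

Fröhlich and Gang assume that, for some $c>0$,
$$
r(v,u)M(u)=r(u,v)M(v),\qquad c^{-1}\le \frac{r(v,u)}{M(v)\langle u-v\rangle}\le c. \tag{2}
$$
They also assume bounds on the first derivatives of $r$, which we do not need.

**Theorem A** ([5, Theorem 2.1]). *Under these assumptions, suppose that*
$$
\sum_{|\alpha|\le8}\|\langle v\rangle^m\partial_x^\alpha g_0\|_{L^1(\mathbb R^3\times\mathbb T^3)}\le C \tag{3}
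$$
*for a sufficiently large $m$, and that $\kappa$ is sufficiently small. Then there are $C_0,C_1>0$ such that*
$$\|g(t)-\mu\|_{L^1(\mathbb R^3\times\mathbb T^3)}\le C_1e^{-C_0t}\qquad(t\ge0).$$

The threshold for $\kappa$ depends on $C$; see [5, Proposition 4.1]. Indeed, (1) is invariant under $(g,\kappa)\mapsto(sg,\kappa/s)$ for $s>0$.

### 1.2 The result proved here

Let $B=[-\pi,\pi]^3$ and $\chi(v)=(2\pi)^{-3}\mathbf 1_B(v)$. We assume only that, for some $a,a',b>0$,
$$
KM=\nu M,\qquad a\langle v\rangle\le\nu(v)\le a'\langle v\rangle,\qquad r(v,u)\ge b\,\chi(v)\,\nu(u). \tag{H}
$$
Define
$$
N=\sup_B\nu,\qquad \theta=be^{-3N},\qquad \delta=\tfrac18\,ab\,\theta\,(1-e^{-a}),\qquad q=\frac{4\pi}a,\qquad \varepsilon=\frac{\theta\delta}{64q}.
$$
Integrating the last condition of (H) in $v$ gives $b\le1$. Since also $a\le N$, we have $0<\theta<1$ and $0<\delta\le\frac18$.

We work in the real Banach space $X=L^1(\mathbb R^3;C(\mathbb T^3))$, with
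$$
f^*(v)=\max_x|f(v,x)|,\qquad \|f\|=\int f^*\,dv,\qquad \rho(f)=(2\pi)^{-3}\iint f\,dx\,dv .
$$
Note that $|\rho(f)|\le\|f\|$, with equality if $f$ is nonnegative and independent of $x$.

A *solution* of (1) on $[0,T]$ is a bounded function $g:[0,T]\to X$ with $\nu g\in L^1(0,T;X)$ that satisfies Duhamel's formula (8) below with $h=\kappa Q(g,g)$.

**Theorem B.** *Assume (H). Let $0\le g_0\in X$ and $\kappa\|g_0\|\le\varepsilon$. Then (1) has a global solution $g$, which is unique on every interval $[0,T]$. It is nonnegative, conserves mass, and satisfies*
$$
\|g(t)-\mu\|\le2e^{-\delta t/6}\,\|g_0-\mu\|\qquad(t\ge0). \tag{4}
$$

**Theorem B implies Theorem A.** Integrating the identity in (2) over $u$ gives $KM=\nu M$. The rest of (H) follows from the bounds in (2) and
$$\frac{\langle u\rangle}{2\langle v\rangle}\le\langle u-v\rangle\le2\langle u\rangle\langle v\rangle.$$

On the circle, $\max|\phi|\le\int(|\phi|+|\phi'|)$. Applying this in each of $x_1,x_2,x_3$ and integrating in $v$ gives
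$$
\|f\|\le\sum_{\alpha\in\{0,1\}^3}\|\partial_x^\alpha f\|_{L^1(\mathbb R^3\times\mathbb T^3)}. \tag{5}
$$
By mollification in $x$, every $f$ for which the right side is finite belongs to $X$ and satisfies (5). Thus (3), with any $m\ge0$, gives $\|g_0\|\le C$. Also $\|\mu\|=\rho(g_0)\le C$ and $\|f\|_{L^1}\le(2\pi)^3\|f\|$. So Theorem A holds for $\kappa\le\varepsilon/C$, with $C_0=\delta/6$ and $C_1=4(2\pi)^3C$.

The solutions constructed in [5] are locally bounded in the norm (3) with $m\ge2$. By (5) applied to $\langle v\rangle g$, they are solutions in our sense, so they coincide with ours. ∎

### 1.3 Earlier proofs and what is new

The only proof of Theorem A that I know is the original one [5]. It expands the linearized propagator by Duhamel's formula to thirteenth order and decomposes the remainder into Fourier modes. Each mode is controlled by a contour integral, a resolvent bound obtained from compactness and a ground-state argument, and oscillatory-integral estimates on the collision kernel. A local theory and a moment bootstrap complete the proof. The rate is not explicit.

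The simplest known approach to related models uses the theorems of Doeblin and Harris. In kinetic theory it goes back to Bergmann and Lebowitz [1]. Quantitative versions were given by Carlen, Esposito, Lebowitz, Marra and Mouhot [3] and by Cañizo, Cao, Evans and Yoldaş [2]. It yields decay in weighted or unweighted $L^1_{x,v}$. These norms do not control $Q(g,g)$, which is a pointwise product in $x$.

Evans and Pilakoutas [4] recently treated weak self-collisions by this approach, for a bath $Q(g,M_{\tau(x)})$ whose temperature $\tau(x)$ varies in space. They combine a Lyapunov function, Harris's theorem, and a further Duhamel expansion that transfers the decay to a weighted $L^\infty$ space. Their bath is different and their data have Gaussian bounds, so their result does not contain Theorem A. Ours does not contain theirs either.

The present proof rests on three simplifications.

1. **Doeblin's contraction holds directly in $X$.** A solution $f$ of the linear equation is dominated by an $x$-independent solution $F$, whose norm is its mass. We apply Doeblin's lower bound to $F\pm f$. No Sobolev estimates or transfer between norms are needed.
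2. **One inequality controls the bath.** The bound $r\ge b\chi\nu$ gives linear solvability, the velocity moment needed to estimate $Q$, and a Doeblin bound uniform in the initial velocity. No Lyapunov function, Harris theorem or spectral theory is needed.
3. **Positivity comes with existence.** The map $g\mapsto g_+$ is 1-Lipschitz in $X$, so it can be built into the fixed-point argument.

Several ingredients are borrowed. The two-collision lower bound follows the pattern of [2, §3.1]. Weighted $L^1_vL^\infty_x$ spaces were used for the Boltzmann equation by Gualdani, Mischler and Mouhot [6]. Absorbing the growth of $Q$ by the time integral of $\nu f$ is done in [5], which credits Y. Guo. Restarting after a fixed contraction time is used in [4], among other places. Truncation by the positive part is a standard device.

Beyond basic integration theory, the proof uses only Banach's fixed-point theorem and Gronwall's lemma.

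## 2. The linear equation

Let $U_tf(v,x)=e^{-t\nu(v)}f(v,x-tv)$. This is a positive contraction semigroup on $X$, strongly continuous by dominated convergence. If $\nu f\in X$, then $Kf\in X$ and
$$
(Kf)^*\le Kf^*,\qquad \int Kf\,dv=\int\nu f\,dv,\qquad Kf\ge b\,\chi\int\nu f\,dv\quad\text{if }f\ge0. \tag{6}
$$

Fix $T\le3$, a datum $f_0\in X$ and a source $h\in L^1(0,T;X)$. A *solution* of
$$
\partial_tf+v\cdot\nabla_xf=Kf-\nu f+h,\qquad f(0)=f_0, \tag{7}
$$
is a function $f$ with $\nu f\in L^1(0,T;X)$ such that
$$
f(t)=U_tf_0+\int_0^tU_{t-s}\big(Kf(s)+h(s)\big)\,ds\qquad(0\le t\le T). \tag{8}
$$
The right side of (8) is continuous in $t$ with values in $X$. Formula (8) says that, for almost every $(v,x)$, the function $t\mapsto f(t,v,x+tv)$ starts at $f_0(v,x)$ and is absolutely continuous, with derivative $(Kf-\nu f+h)(t,v,x+tv)$. Each term of this derivative is integrable in $(t,v,x)$.

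We write $f_\pm=\max(\pm f,0)$.

**Lemma 1 (mass and sign).** *A solution of (7) satisfies $\rho(f(t))=\rho(f_0)+\int_0^t\rho(h)\,ds$. If $f_0\ge0$, and $h\ge0$ on the set $\{f<0\}$, then $f\ge0$.*

*Proof.* For the first claim, integrate the derivative along characteristics and use $\rho(Kf)=\rho(\nu f)$. For the second, the chain rule and $-Kf\le Kf_-$ give
$$
\frac d{dt}\rho(f_-)=-\rho\big(\mathbf 1_{\{f<0\}}(Kf-\nu f+h)\big)\le\rho(Kf_-)-\rho(\nu f_-)=0 .
$$
Since $\rho(f_-)$ vanishes at $t=0$, it vanishes for all $t$. ∎

**Lemma 2 (solvability).** *Equation (7) has a unique solution. With $D(t)=\|f_0\|+\int_0^t\|h\|\,ds$, it satisfies*
$$
\|f(t)\|\le D(t),\qquad \int_0^t\|\nu f\|\,ds\le\frac{D(t)}\theta. \tag{9}
$$

*Proof.* Work in the Banach space with norm $\int_0^T\|\nu f\|\,dt$, and let $Af(t)=\int_0^tU_{t-s}Kf(s)\,ds$. We have $\int_s^T\nu e^{-(t-s)\nu}dt\le1-e^{-3\nu}$. By (6),
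$$
\int Kf^*\,dv=\|\nu f\|,\qquad \int e^{-3\nu}Kf^*\,dv\ge\theta\|\nu f\|.
$$
Hence
$$
\int_0^T\|\nu Af\|\,dt\le\int_0^T\!\!\int(1-e^{-3\nu})Kf^*\,dv\,ds\le(1-\theta)\int_0^T\|\nu f\|\,ds .
$$
The remaining terms on the right of (8) have total norm at most $D(T)$, because $\int_0^\infty\nu e^{-t\nu}dt=1$. The Neumann series for $(1-A)^{-1}$ therefore gives a unique solution. The same argument on $[0,t]$ gives the second bound in (9).

Let $F$ be the solution with datum $f_0^*$ and source $h^*$. It is independent of $x$, since every term of its Neumann series is. The solutions $F\pm f$ have nonnegative data and sources, so Lemma 1 gives
$$
|f(t)|\le F(t),\qquad \int F(t)\,dv=D(t). \tag{10}
$$
This proves the first bound in (9). ∎

**Lemma 3 (contraction).** *If $T=3$ and $\rho(f_0)=0$, then*
$$
\|f(3)\|\le(1-\delta)\|f_0\|+\int_0^3\|h\|\,dt .
$$

*Proof.* We first show that a solution $p$ with datum $p_0\ge0$ and nonnegative source satisfies
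$$
p(3)\ge\delta\,\rho(p_0)\,\chi. \tag{11}
$$
By Lemma 1, $p\ge0$. Substitute (8) into itself twice and discard nonnegative terms to get
$$
p(3)\ge\int_0^1\!\!\int_1^2U_{3-s-\tau}\,K\,U_\tau\,K\,U_sp_0\;d\tau\,ds . \tag{12}
$$

Put $j_s(x)=\int\nu\,U_sp_0\,dv\ge0$. Its mean over $\mathbb T^3$ is $\rho(\nu e^{-s\nu}p_0)$. Using the lower bound in (6) twice, and $a\le\nu\le N$ on $B$, we obtain
$$
KU_\tau KU_sp_0\,(v,x)\ge ab^2e^{-N\tau}\chi(v)\int\chi(w)\,j_s(x-\tau w)\,dw .
$$
For $1\le\tau\le2$, the cube $x-\tau B$ contains a full period cell, so
$$
\int\chi(w)\,j_s(x-\tau w)\,dw=(2\pi\tau)^{-3}\int_{x-\tau B}j_s(y)\,dy\ge\tfrac18\,\rho(\nu e^{-s\nu}p_0).
$$
The integrand in (12) is therefore at least $\frac18ab^2e^{-3N}\rho(\nu e^{-s\nu}p_0)\,\chi$. Since $\int_0^1\nu e^{-s\nu}ds\ge1-e^{-a}$, this proves (11).

Now apply (11) to $p=F\pm f$, with $F$ as in (10). Both initial masses $\rho(f_0^*\pm f_0)$ equal $\|f_0\|$, so
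$$
|f(3)|\le F(3)-\delta\|f_0\|\,\chi . \tag{13}
$$
The right side is independent of $x$, and its integral in $v$ is $D(3)-\delta\|f_0\|$. ∎

## 3. Proof of Theorem B

### Step 1. The collision term

For fixed $\omega$, the map $(u,v)\mapsto(u',v')$ is an orthogonal involution of $\mathbb R^6$ that preserves $|(u-v)\cdot\omega|$. In particular $Q(\mu,\mu)=0$.

Let $\nu f,\nu g\in X$. In the definition of $Q$, bound $|f|$ and $|g|$ by $f^*$ and $g^*$, integrate in $v$, and use this change of variables in the gain term. Since $\int_{\mathbb S^2}|z\cdot\omega|\,d\omega=2\pi|z|$, we find that $Q(f,g)\in X$ and
$$
\|Q(f,g)\|\le4\pi\iint|u-v|\,f^*(u)g^*(v)\,du\,dv\le q\big(\|\nu f\|\|g\|+\|f\|\|\nu g\|\big).
$$
The same change of variables shows that $\rho(Q(f,g))=0$.

Write $Q(g)=Q(g,g)$. If $d=g-\tilde g$, then $Q(g)-Q(\tilde g)=Q(d,g)+Q(\tilde g,d)$, so
$$
\|Q(g)-Q(\tilde g)\|\le q\big(\|g\|+\|\tilde g\|\big)\|\nu d\|+q\big(\|\nu g\|+\|\nu\tilde g\|\big)\|d\|. \tag{14}
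$$
The same right side bounds $\|Q(g_+)-Q(\tilde g_+)\|$, because $|g_+|\le|g|$, $|\tilde g_+|\le|\tilde g|$ and $|g_+-\tilde g_+|\le|d|$.

### Step 2. One time interval

Put $R=\|g_0\|$, so that $\|\mu\|\le R$ and $\kappa R\le\varepsilon$. Consider any $\gamma\in X$ with
$$
\gamma\ge0,\qquad\rho(\gamma)=\rho(\mu),\qquad\|\gamma-\mu\|\le2R. \tag{15}
$$
The datum $g_0$ satisfies (15). Write $[h]=\int_0^3\|h\|\,dt$, and let
$$
\mathcal B=\Big\{h\in L^1(0,3;X):\ [h]\le\tfrac\delta2\|\gamma-\mu\|\Big\}.
$$
For $h\in\mathcal B$, let $g^h$ solve (7) with datum $\gamma$ and source $h$, and set $\Phi(h)=\kappa Q(g^h_+)$.

Since $\|\gamma\|+[h]\le4R$, Lemma 2 gives
$$
\sup_{t\le3}\|g^h(t)\|\le4R,\qquad[\nu g^h]\le4R/\theta. \tag{16}
$$
By (H), $\mu$ solves (7) with datum $\mu$ and source $0$, so it also satisfies (16).

Integrate (14) in time, first for the pair $g^h,g^{\tilde h}$ and then for the pair $g^h,\mu$. Estimate the two solutions by (16) and their difference by (9). Since $16q\kappa R/\theta\le\delta/4$ and $Q(\mu_+)=0$, we obtain
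$$
[\Phi(h)-\Phi(\tilde h)]\le\tfrac\delta4[h-\tilde h],\qquad
[\Phi(h)]\le\tfrac\delta4\big(\|\gamma-\mu\|+[h]\big)\le\tfrac\delta2\|\gamma-\mu\|.
$$
Thus $\Phi$ is a contraction of $\mathcal B$ into itself. Let $h$ be its fixed point, and put $g=g^h$.

Where $g<0$, the loss term of $Q(g_+)$ vanishes, so $h\ge0$ there. Lemma 1 gives $g\ge0$. Hence $h=\kappa Q(g)$, and $g$ solves (1) on $[0,3]$ with datum $\gamma$. It conserves mass because $\rho(h)=0$.

Finally, $g-\mu$ solves (7) with source $h\in\mathcal B$ and a datum of zero mass. Lemmas 2 and 3 give
$$
\sup_{t\le3}\|g(t)-\mu\|\le\big(1+\tfrac\delta2\big)\|\gamma-\mu\|,\qquad
\|g(3)-\mu\|\le\big(1-\tfrac\delta2\big)\|\gamma-\mu\|. \tag{17}
$$

### Step 3. Iteration

By Step 2, $g(3)$ again satisfies (15). Starting from $g_0$ and repeating Step 2, we obtain a global solution. It is nonnegative, conserves mass, and satisfies $\|g(t)\|\le4R$. For $3n\le t\le3n+3$, (17) gives
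$$
\|g(t)-\mu\|\le e^{\delta/2}e^{-n\delta/2}\|g_0-\mu\|\le e^{\delta}e^{-\delta t/6}\|g_0-\mu\| .
$$
Since $e^\delta\le2$, this proves (4).

### Step 4. Uniqueness

Let $\tilde g$ be any solution on $[0,T]$, $T\le3$, with the same datum as $g$. Then $d=g-\tilde g$ solves (7) with datum $0$ and source $h=\kappa(Q(g)-Q(\tilde g))$. Put $D(t)=\int_0^t\|h\|\,ds$.

In (14), use $\|g\|+\|\tilde g\|\le8R+\|d\|$ and $\|\nu d\|\le\|\nu g\|+\|\nu\tilde g\|$. Then (9) gives
$$
D(t)\le\frac{8q\kappa R}\theta\,D(t)+2q\kappa\int_0^t\big(\|\nu g\|+\|\nu\tilde g\|\big)D(s)\,ds .
$$
The first coefficient is at most $\delta/8<1$, and $\|\nu g\|+\|\nu\tilde g\|$ is integrable. Gronwall's lemma gives $D=0$, so $d=0$. Repeating this on successive intervals completes the proof of Theorem B, and hence of Theorem A. ∎

## 4. A complement: decay of derivatives

Although it is not part of Theorem A, the proof in [5] also yields decay of the $x$-derivatives up to order eight. Our argument recovers this, again without moments.

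Let $E=W^{8,1}(\mathbb T^3)$, with norm $\sum_{|\alpha|\le8}\|\partial^\alpha\phi\|_{L^1}$. By Leibniz's rule and the embedding used in (5), $\|\phi\psi\|_E\le c_E\|\phi\|_E\|\psi\|_E$ for some $c_E\ge1$. In this section only, redefine $f^*(v)=\|f(v,\cdot)\|_E$, so that $\|f\|=\sum_{|\alpha|\le8}\|\partial_x^\alpha f\|_{L^1}$.

**Proposition C.** *Assume (H). If $g_0\ge0$ has finite norm in this sense and $\kappa\|g_0\|\le\varepsilon/c_E$, then (4) holds in this norm.*

*Proof.* Translations act on $E$ isometrically and strongly continuously, so the Neumann series in Lemma 2 is unchanged.

For $\ell\in E'$ of norm at most one, put $\phi_\ell(x)=\ell(\phi(x+\cdot))$. The map $\phi\mapsto\phi_\ell$ sends $E$ into $C(\mathbb T^3)$ with norm at most one. It commutes with translations and satisfies $\int\phi_\ell=\ell(1)\int\phi$. So if $f$ solves (7), then $f_\ell$ solves (7) with datum and source dominated by $f_0^*$ and $h^*$. Its datum has zero mass if $f_0$ does.

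Applying Lemma 1 and (11) to $F\pm f_\ell$ gives (10) and (13) with $|f_\ell|$ on the left. Evaluate at $x=0$ and take the supremum over a countable norming family of functionals $\ell$. This gives the same bounds with $f^*$ on the left. Hence Lemmas 2 and 3 hold in the new norm.

Estimate (14) holds with $c_Eq$ in place of $q$, and $\|\mu\|=\|g_0\|_{L^1}\le\|g_0\|$. Run Steps 2 and 3 with $\Phi(h)=\kappa Q(g^h)$, omitting the sign condition in (15) and the positivity argument. This produces a solution that satisfies (4) in the new norm. By (5) and uniqueness, it is the solution of Theorem B. ∎
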